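\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the crossing vectors theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laso\'n, Micek, Streib, Trotter and Walczak proved that an antichain in $\ZZ^3$ with no two $k$-crossing vectors has at most $k^2$ elements, and that this is sharp. We give a short elementary proof, consisting of one explicit shift and one sum of planar inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge1$ and order $\ZZ^w$ coordinatewise. Two vectors $A,B\in\ZZ^w$ are \emph{$k$-crossing} if $A[i]-B[i]\ge k$ and $B[j]-A[j]\ge k$ for some coordinates $i,j$. Call a family \emph{good} if it is an antichain and no two of its members are $k$-crossing. Let $f(k,w)$ be the maximum size of a good family in $\ZZ^w$.

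Felsner, Krawczyk and Micek conjectured that $f(k,w)=k^{w-1}$; see \cite[Conjecture~1]{LMSTW}. To our knowledge, the best results are the following two, due to Laso\'n, Micek, Streib, Trotter and Walczak \cite[Theorems~2 and~3]{LMSTW}. The first is their main theorem, and the second is deduced from it.

\begin{theorem}\label{thm:main}
For $k\ge1$ and $1\le w\le3$, we have $f(k,w)=k^{w-1}$.
\end{theorem}

\begin{theorem}\label{thm:bounds}
For $k\ge1$ and $w\ge4$, we have
\[
k^{w-1}\le f(k,w)\le\min\bigl\{k^w-k^2(k-1)^{w-2},\ \lceil w/3\rceil k^{w-1}\bigr\}.
\]
\end{theorem}

The difficult part is the inequality $f(k,3)\le k^2$. The only earlier proof we know is in \cite[Section~4]{LMSTW}. It minimizes the sum of the third coordinates, and then shows that each residue of the third coordinate modulo $k$ occurs at most $k$ times. To do so it builds a digraph with two kinds of edges, extracts special paths from it, groups these paths into two interlaced systems of blocks, and charges ``spaces'' and ``expanded edges'' to the blocks.

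\subsection*{What is new}
We keep the extremal choice and the division into residue classes from \cite{LMSTW}, and replace the five claims that make up the rest of that proof.
\begin{itemize}
\item The digraph and its paths are replaced by a single explicit shift, defined by a threshold on the coordinate sum.
\item The blocks and the charging scheme are replaced by adding up one planar inequality for each value of the third coordinate.
\end{itemize}
Sections~\ref{sec:plane} and~\ref{sec:three} prove Theorem~\ref{thm:main} without using any outside result. For completeness, Section~\ref{sec:higher} derives Theorem~\ref{thm:bounds} by a condensed form of the argument in \cite{LMSTW}. The bounds themselves are not new, and we do not settle the conjecture for $w\ge4$.

\section{The lower bound and the plane}\label{sec:plane}

Write $\sigma(v)$ for the sum of the coordinates of a vector $v$. As observed in \cite{LMSTW}, the $k^{w-1}$ vectors $A\in\ZZ^w$ with $\sigma(A)=0$ and $0\le A[i]\le k-1$ for all $i<w$ form a good family. Indeed, they have equal sums, and two of them can differ by $k$ or more only in the last coordinate. This gives the lower bounds in both theorems.

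For the upper bounds it suffices to consider finite families. The case $w=1$ is trivial. An $n$-point antichain in $\ZZ^2$ can be listed as $(x_1,y_1),\dots,(x_n,y_n)$ with the $x_i$ strictly increasing and the $y_i$ strictly decreasing. Thus
\begin{equation}\label{eq:stairs}
x_j-x_i\ge j-i\quad\text{and}\quad y_i-y_j\ge j-i\qquad(i\le j).
\end{equation}
If $n>k$, the first and last points are $k$-crossing. Hence $f(k,2)=k$.

\begin{lemma}\label{lem:plane}
Let $P\subset\ZZ^2$ be an $n$-point antichain with $a\le v\le b$ for all $v\in P$, and let $p,q\in P$, possibly equal. Then
\[
\sigma(q-a)\ge n-1\quad\text{and}\quad\sigma(b-p)\ge n-1.
\]
If moreover $b-a\ge(k-1,k-1)$, then $\sigma(q-a)+\sigma(b-p)\ge n+k-2$.
\end{lemma}

\begin{proof}
List $P$ as above, with $q=(x_i,y_i)$ and $p=(x_j,y_j)$. Exchanging the two coordinates reverses the list, so we may assume $i\le j$. By \eqref{eq:stairs}, we have $\sigma(q-a)\ge(i-1)+(n-i)$ and $\sigma(b-p)\ge(n-j)+(j-1)$. Under the extra hypothesis,
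\begin{align*}
\sigma(q-a)+\sigma(b-p)&=(x_i-a[1])+(y_i-y_j)+(b[1]-x_j)+(b[2]-a[2])\\
&\ge(i-1)+(j-i)+(n-j)+(k-1).\qedhere
\end{align*}
\end{proof}

\section{Dimension three}\label{sec:three}

Call $A[3]$ the \emph{height} of $A\in\ZZ^3$. Any finite good family can be translated to have nonnegative heights. Among the good families of a given finite size with nonnegative heights, choose $\cA$ with the least total height. Its \emph{levels}
\[
L_t=\{p\in\ZZ^2:(p,t)\in\cA\}
\]
are good families in the plane. We show that $|\cA|\le k^2$.

\medskip\noindent\textbf{Step 1.}
\emph{If $t\ge0$ and $L_{t+k}\ne\emptyset$, then $\sigma(p)-\sigma(q)\ge k$ for some $p\in L_t$ and $q\in L_{t+k}$.}

\smallskip
Let $\rho$ be the least value of $\sigma(A)$ over the vectors $A\in\cA$ of height $t+k$. We need a vector of $\cA$ with height $t$ and sum at least $\rho$. Suppose there is none. Then every member of the nonempty set
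\[
S=\{A\in\cA:A[3]\ge t+k\}\ \cup\ \{A\in\cA:A[3]\ge t\text{ and }\sigma(A)\ge\rho\}
\]
has height greater than $t$. Subtract $e=(0,0,1)$ from every member of $S$. The heights stay nonnegative and their total decreases. So we have a contradiction once we check that the resulting vectors are distinct and form a good family.

Only pairs $A\in S$, $B\in\cA\setminus S$ need checking, and they satisfy
\begin{equation}\label{eq:window}
A[3]\ge t+1,\qquad B[3]\le t+k-1.
\end{equation}
\begin{itemize}
\item Since $A$ and $B$ are not $k$-crossing, $A-e$ and $B$ can be $k$-crossing only if $B[3]-(A[3]-1)\ge k$. This is excluded by \eqref{eq:window}.
\item Since $B\not\le A$, we have $B\not\le A-e$. In particular, $B\ne A-e$.
\item Suppose $A-e<B$. Then $\sigma(B)\ge\sigma(A)$. Also $B[3]=A[3]-1$, because $A\not\le B$. By \eqref{eq:window}, it follows that $B[3]\ge t$ and $A[3]\le t+k$. Every member of $S$ of height at most $t+k$ has sum at least $\rho$, so $\sigma(B)\ge\sigma(A)\ge\rho$. This puts $B$ in $S$, which is false.
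\end{itemize}
This proves Step~1.

\medskip\noindent\textbf{Step 2.}
\emph{For each $s\in\{0,\dots,k-1\}$, at most $k$ vectors of $\cA$ have height congruent to $s$ modulo $k$.}

\smallskip
Put $P_j=L_{s+jk}$ and $n_j=|P_j|$. By Step~1, the nonempty sets $P_j$, if there are any, are $P_0,\dots,P_r$ for some $r$. Since $f(k,2)=k$, we may assume $r\ge1$.

For $0\le j<r$, let $b_j$ be the coordinatewise maximum of $P_0\cup\dots\cup P_j$, and put $a_j=b_j-(k-1,k-1)$. Every $v\in P_{j+1}$ satisfies $v\ge a_j$. Otherwise some point of $P_0\cup\dots\cup P_j$ would exceed $v$ by at least $k$ in a planar coordinate while lying at least $k$ levels lower, giving a $k$-crossing pair in $\cA$.

By Step~1, choose $p_j\in P_j$ and $q_j\in P_{j+1}$ with $\sigma(p_j)-\sigma(q_j)\ge k$. Set $\alpha_j=\sigma(q_j-a_j)$ and $\beta_j=\sigma(b_j-p_j)$. Since $\sigma(b_j-a_j)=2k-2$, we have
\begin{equation}\label{eq:upper}
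\alpha_j+\beta_j\le k-2\qquad(0\le j<r).
\end{equation}
On the other hand, Lemma~\ref{lem:plane} gives one inequality for each of $P_0,\dots,P_r$:
\begin{equation}\label{eq:lower}
\beta_0\ge n_0-1,\qquad
\alpha_{j-1}+\beta_j\ge n_j+k-2\quad(0<j<r),\qquad
\alpha_{r-1}\ge n_r-1.
\end{equation}
For the middle inequalities, note that $P_j$ lies between $a_{j-1}$ and $b_j$, and that $b_j-a_{j-1}\ge b_{j-1}-a_{j-1}=(k-1,k-1)$. Adding the inequalities \eqref{eq:lower} and applying \eqref{eq:upper}, we get
\[
n_0+\dots+n_r-2+(r-1)(k-2)\ \le\ \sum_{j=0}^{r-1}(\alpha_j+\beta_j)\ \le\ r(k-2).
\]
Hence $n_0+\dots+n_r\le k$, which proves Step~2.

\medskip
Summing over the $k$ residues gives $|\cA|\le k^2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Higher dimensions}\label{sec:higher}

We now deduce the upper bounds in Theorem~\ref{thm:bounds}, following the red--blue argument of \cite[Section~3]{LMSTW}. Clearly $f(1,w)=1$, so let $k\ge2$ and write $f_w=f(k,w)$. We claim that, for $u,v\ge1$,
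\begin{equation}\label{eq:rec}
f_{u+v}\le k^uf_v+k^vf_u\qquad\text{and}\qquad f_{u+1}\le k^u+(k-1)f_u.
\end{equation}

Let $\cA\subset\ZZ^u\times\ZZ^v$ be good, and write its members as $A=(A',A'')$. Call $A$ \emph{blue} if some $C\in\cA$ satisfies $C''>A''$ and $C'[i]\le A'[i]-k$ for some $i$. Otherwise call $A$ \emph{red}.

Suppose that $A\ne B$ are red, $A'\equiv B'\pmod k$, and $A''\le B''$. Since $A\not\le B$, we have $B'[i]\le A'[i]-k$ for some $i$. As $A$ is red, this forces $A''=B''$. By symmetry $A'[j]\le B'[j]-k$ for some $j$, so $A$ and $B$ are $k$-crossing, a contradiction. Thus, on the red vectors with a given residue of $A'$, the map $A\mapsto A''$ is injective and has a good image. So there are at most $k^uf_v$ red vectors.

Suppose that $A\ne B$ are blue, $A''\equiv B''\pmod k$, and $A'\le B'$. Since $A\not\le B$, we have $A''[j]\ge B''[j]+k$ for some $j$. If $C$ and $i$ witness that $A$ is blue, then $C'[i]\le B'[i]-k$ and $C''[j]\ge B''[j]+k$. So $B$ and $C$ are $k$-crossing, a contradiction. Using the map $A\mapsto A'$ as before, we find at most $k^vf_u$ blue vectors.

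When $v=1$, the last argument also works with the modulus $k-1$, because then $C''\ge A''+1\ge B''+k$. In that case there are at most $(k-1)f_u$ blue vectors. This proves \eqref{eq:rec}.

The first inequality in \eqref{eq:rec} says that $f_w/k^{w-1}$ is subadditive in $w$. By Theorem~\ref{thm:main} this ratio equals $1$ for $w\le3$, so $f_w\le\lceil w/3\rceil k^{w-1}$. The second inequality says that
\[
k^{u+1}-f_{u+1}\ge(k-1)(k^u-f_u).
\]
Starting from $k^3-f_3=k^2(k-1)$, we obtain $k^w-f_w\ge k^2(k-1)^{w-2}$ for all $w\ge3$. This completes the proof of Theorem~\ref{thm:bounds}.\qed

\end{document}
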